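\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Meas}{\mathbf{Meas}}
\newcommand{\KHaus}{\mathbf{KHaus}}
\newcommand{\Stoch}{\mathbf{Stoch}}
\newcommand{\MonCat}{\mathbf{MonCat}}
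\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Exact presentations for commutative codensity monads\\ of probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shirazi described the Kleisli category of an exactly pointwise monoidal codensity monad by Day convolution followed by a coreflection. The usual presentation of the Giry monad fails this hypothesis. We show that enlarging the small presenting category removes both the hypothesis and the coreflection. If a commutative monad has a small codensity presentation by compact Hausdorff spaces, or by separated measurable spaces, then it has another for which its Kleisli category is a full monoidal subcategory of $[\cD,\Set]^\op$. For the Giry monad on all measurable spaces, $\cD$ can be the category of Markov kernels between subsets of $\bR$, and we prove that this choice is optimal. Over an arbitrary monoidal category, we characterise the monoidal monads with a small exactly pointwise presentation, and show that commutativity and a small codensity presentation do not always suffice. Finally, over a concrete pointed category, we prove that a codensity monad is preserved by comma squares of strong monoidal functors precisely when it has unique product measures. This answers a question of Shirazi.
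\end{abstract}

\tableofcontents

\section{Introduction}

A probability monad must be commutative for its Kleisli category to be a Markov category~\cite{fritz}. Many probability monads, including the Giry monad~\cite{giry}, are also codensity monads of functors with small domain~\cite{avery,vanbelle}, and there are now general methods for finding such presentations~\cite{lenke,nickel}. Shirazi~\cite{shirazi} connected these two structures through \emph{exactly pointwise monoidal} codensity monads. These are lax monoidal, and their Kleisli tensor product can be computed from Day convolution. The presentation of the Radon monad over finite sets has this property. The presentation of the Giry monad over countable sets has it on standard Borel spaces, but not on the category $\Meas$ of all measurable spaces.

This paper determines how far that theory extends when the presentation is allowed to vary.
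\begin{enumerate}
\item Theorem~\ref{thm:main} is the main result. For codensity monads of small diagrams of compact Hausdorff spaces, or of separated measurable spaces, \emph{every} monoidal structure comes from a small exactly pointwise presentation. The presentation can be chosen so that the Kleisli tensor product is Day convolution itself. Compared with~\cite[Theorem 5.23]{shirazi}, we assume only that the monad is monoidal, and no coreflection appears in the conclusion.
\item In Section~\ref{sec:giry} we show that the resulting presentation of the Giry monad, over subsets of $\bR$, is optimal. In Section~\ref{sec:counter} we show that Theorem~\ref{thm:main} does not extend to all base categories. A necessary and sufficient condition valid over any base is given in Theorem~\ref{thm:criterion}.
\item In Section~\ref{sec:street} we keep the presentation fixed. The closing remark of~\cite[Section 5]{shirazi} asks whether every Kan extension of lax monoidal functors that is preserved by comma squares of strong monoidal functors is exactly pointwise. Theorem~\ref{thm:street} characterises the former property for codensity monads on concrete pointed categories, and the Giry monad gives a negative answer.
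\end{enumerate}

\subsection{Background on monoidal codensity monads}

Let $K\colon\cD\to\cC$ be a lax monoidal functor with $\cD$ small, and let $\bT$ be its pointwise codensity monad. For each $n\geq0$ there is a canonical cone
\begin{equation}\label{eq:cone}
T(A_1\otimes\dots\otimes A_n)\longrightarrow K(X_1\otimes\dots\otimes X_n),
\end{equation}
indexed by the tuples of maps $A_i\to KX_i$. The monad is exactly pointwise monoidal when all these cones are limits. By~\cite[Theorem 5.2]{shirazi}, it is then a monoidal monad.

The functor $A\mapsto\cC(A,K-)$ embeds the Kleisli category in $[\cD,\Set]^\op$. For complete $\cC$,~\cite[Theorem 5.23]{shirazi} characterises the exactly pointwise condition through this embedding: the Kleisli category must sit, compatibly with $K$, as an oplax monoidal coreflective subcategory of some full monoidal subcategory of $[\cD,\Set]^\op$.

\subsection{Day convolution for Markov kernels}

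For the Giry monad over countable sets, the limit in~\eqref{eq:cone} with $n=2$ is a space of bimeasures, and some bimeasures do not extend to measures. However, any failure of countable additivity involves only countably many sets. It can therefore be seen on the ranges of two real-valued measurable functions, provided these ranges are kept as spaces in their own right. This suggests presenting the monad over arbitrary subsets of $\bR$.

Write $\Stoch$ for the category of all measurable spaces and Markov kernels. We will prove that
\begin{equation}\label{eq:stoch}
\Stoch(A\times B,Z)\cong\int^{X,Y\subseteq\bR}\Stoch(X\times Y,Z)\times\Stoch(A,X)\times\Stoch(B,Y)
\end{equation}
for all measurable spaces $A,B$ and all $Z\subseteq\bR$. Changing the presentation is unavoidable. By Theorem~\ref{thm:lower}, an exactly pointwise presentation of the Giry monad by countably generated spaces must use $2^\fc$ non-isomorphic spaces, where $\fc=|\bR|$.

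Our main tool is the dual of the notion of a small functor~\cite{kellybook,daylack}. The hypothesis we place on $\otimes$ is an instance of a smallness condition studied by Day and Lack~\cite[Section 3]{daylack}. The passage to the Kleisli category is an elementary relative, in dual form, of the theory of monads with arities~\cite{bmw}.

\subsection{Notation}

We work in ZFC. Categories are locally small, and a \emph{small} category may be essentially small. The categories $\Set$, $\Meas$ and $\KHaus$ (compact Hausdorff spaces) carry their Cartesian structures. A measurable space is \emph{separated} if its measurable sets separate points. Subsets of measurable spaces carry the trace $\sigma$-algebra, and $2=\{0,1\}$ is discrete. The Giry monad is $\cG$, and the ultrafilter functor is $\beta$.

$\MonCat$ is the 2-category of monoidal categories, lax monoidal functors and monoidal transformations. A \emph{monoidal monad} $\bT=(T,\eta,\mu,\chi)$ is a monad in $\MonCat$, where $\chi\colon TA\otimes TB\to T(A\otimes B)$. Commutative monads are the symmetric monoidal monads~\cite{kock}. The Kleisli category $\cC_\bT$ of a monoidal monad is monoidal. The free functor $J\colon\cC\to\cC_\bT$ is strict monoidal, and its right adjoint $G_\bT$ is lax monoidal via $(\chi,\eta_I)$. Day convolution~\cite{day} is written $*$.

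\section{Presentations and cosmall functors}

In this section we define the presentations to be compared and prove two lemmas on Kan extensions.

\subsection{Presentations of monoidal monads}

Let $(\bT,\varepsilon)$ be the pointwise codensity monad of $K\colon\cD\to\cC$, with $\cD$ small. Then $TA$ is the limit of the objects $KX$ over $(A\downarrow K)$. The leg at $h\colon A\to KX$ is $\ev_h=\varepsilon_X\,Th$, and
\begin{equation}\label{eq:ev}
\ev_h\,Tf=\ev_{hf},\qquad \ev_h\,\eta=h,\qquad \ev_h\,\mu=\ev_{\ev_h},\qquad Km\;\ev_h=\ev_{Km\,h}.
\end{equation}
Put $NA=\cC(A,K-)$. A natural transformation $NA\to NB$ is a cone with vertex $B$, and so is a map $B\to TA$. Hence $N$ gives a fully faithful functor $\cC_\bT\to[\cD,\Set]^\op$, under which $f\colon B\to TA$ acts by $h\mapsto\ev_hf$; see~\cite{leinster}.

If $(K,\kappa,\iota)$ is lax monoidal, then $N\colon\cC^\op\to[\cD,\Set]$ is lax monoidal~\cite[Lemma 5.21]{shirazi}, with structure maps
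\begin{align*}
\xi^0&\colon\cD(I,-)\to NI, & m&\mapsto Km\;\iota,\\
\xi^2&\colon NA*NB\to N(A\otimes B), & [h,k,m]&\mapsto Km\;\kappa(h\otimes k).
\end{align*}
Let $\xi^n$ and $\kappa^n$ denote the iterated structure maps. The legs of~\eqref{eq:cone} are $\ev_{\kappa^n(h_1\otimes\dots\otimes h_n)}$.

\begin{definition}[Presentation]
A \emph{presentation} of a monoidal monad $\bT$ is a lax monoidal functor $K\colon\cD\to\cC$ with $\cD$ small, together with a monoidal transformation $\varepsilon\colon TK\to K$ exhibiting the underlying monad as the pointwise codensity monad of $K$. It is
\begin{enumerate}[label=(\roman*)]
\item \emph{exactly pointwise in degree $n$} if the cones~\eqref{eq:cone} are limits for this $n$;
\item \emph{exactly pointwise} if this holds for all $n\geq0$;
\item \emph{exact} if $\xi^0$ and $\xi^2$ are invertible.
\end{enumerate}
\end{definition}

The first two notions are from~\cite{shirazi}. The third is the coend form of exactness for a lax morphism~\cite{koudenburg,weber}. The requirement that $\varepsilon$ be monoidal amounts to
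\begin{equation}\label{eq:monoidal}
\ev_{\kappa(h\otimes k)}\,\chi=\kappa(\ev_h\otimes\ev_k),
\end{equation}
since $\ev_\iota\eta_I=\iota$ always holds.

\begin{proposition}\label{prop:day}
An exact presentation is exactly pointwise, and it makes the embedding $\cC_\bT\to[\cD,\Set]^\op$ strong monoidal. If $\cC$ is complete, then $N\colon\cC\to[\cD,\Set]^\op$ is a left adjoint in $\MonCat$.
\end{proposition}

\begin{proof}
A cone with vertex $B$ over the diagram in~\eqref{eq:cone} is a family of functions
\[
\cC(A_1,KX_1)\times\dots\times\cC(A_n,KX_n)\to\cC(B,K(X_1\otimes\dots\otimes X_n))
\]
natural in the $X_i$. Equivalently, it is a map $NA_1*\dots*NA_n\to NB$. A morphism $B\to T(\bigotimes_iA_i)$ is a map $N(\bigotimes_iA_i)\to NB$, and its cone is obtained by precomposing with $\xi^n$. Since $\xi^n$ is invertible,~\eqref{eq:cone} is a limit.

For $f\colon A'\to TA$ and $g\colon B'\to TB$, equation~\eqref{eq:monoidal} gives
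\[
Km\;\kappa(\ev_hf\otimes\ev_kg)=\ev_{Km\,\kappa(h\otimes k)}\,\chi(f\otimes g).
\]
Thus $\xi^2$ is natural in Kleisli morphisms. The coherence laws carry over from $\cC$, as $J$ is strict monoidal and the identity on objects.

If $\cC$ is complete, then $N$ has a right adjoint, sending $F$ to the $F$-weighted limit of $K$. A strong monoidal functor with a right adjoint is a left adjoint in $\MonCat$~\cite{kellydoc}.
\end{proof}

For an exact presentation, both subcategories in~\cite[Theorem 5.23]{shirazi} can therefore be taken to be all of $[\cD,\Set]^\op$.

\subsection{Functors determined on a small subcategory}

\begin{definition}[Cosmall functor]
Let $\cS$ be a small full subcategory of $\cA$. A functor $F\colon\cA\to\cM$ is \emph{determined on $\cS$} if, for every $A$, the maps $Fh\colon FA\to FX$ form a limit cone over $(A\downarrow\cS)$. It is \emph{cosmall} if it is determined on some $\cS$.
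\end{definition}

For a functor on $\cA^n$, ``determined on $\cS$'' means determined on $\cS^n$. We also apply the term to presheaves, regarded as functors into $\Set^\op$. A presheaf is then determined on $\cS$ when it is the left Kan extension of its restriction to $\cS$. Following~\cite{daylack}, such a presheaf is called \emph{small}. The first part of the next lemma is standard.

\begin{lemma}\label{lem:kan}
Let $\cS$ be a small full subcategory of $\cA$.
\begin{enumerate}[label=(\roman*)]
\item If $H$ has small domain and takes values in $\cS$, then every pointwise right Kan extension along $H$ is determined on $\cS$. In particular, a functor determined on $\cS$ is determined on every larger small full subcategory.
\item A functor on $\cA^n$ is determined on $\cS$ iff it is determined on $\cS$ in each variable, with the other variables fixed at arbitrary objects.
\end{enumerate}
\end{lemma}

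\begin{proof}
Representable functors preserve and jointly reflect limits, so we may assume that the codomain is $\Set$. Let $i\colon\cS\to\cA$ be the inclusion. As $i$ is fully faithful, the counit $(\Ran_iG)i\to G$ is invertible for every $G$. Hence $\Ran_iG$ is determined on $\cS$. Part (i) follows by writing $H=iH'$ and using $\Ran_H\cong\Ran_i\Ran_{H'}$.

For (ii), the relevant comma category is $\prod_j(A_j\downarrow\cS)$. If $F$ is determined in each variable, the limit can be taken one variable at a time. Conversely, if $F$ is determined on $\cS$, then $F(-,A_2,\dots,A_n)\cong\Ran_iG$, where $GX$ is the limit of $F(X,X_2,\dots,X_n)$ over $\prod_{j\geq2}(A_j\downarrow\cS)$. The other variables are treated in the same way.
\end{proof}

Given a monad $\bT$ on $\cA$, let $\cS_\bT$ be the full subcategory of $\cA_\bT$ on the objects of $\cS$. Let $K_\cS\colon\cS_\bT\to\cA$ be the restriction of $G_\bT$. Note that $(A\downarrow K_\cS)=(JA\downarrow\cS_\bT)$.

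\begin{lemma}\label{lem:kleisli}
Suppose that $T$ maps $\cS$ into itself. A functor $\Phi\colon\cA_\bT\to\cM$ is determined on $\cS_\bT$ iff $\Phi J$ is determined on $\cS$.
\end{lemma}

\begin{proof}
If $\Phi$ is determined on $\cS_\bT$, then $\Phi J$ is a pointwise right Kan extension along $K_\cS$. This functor takes values in $\cS$, so Lemma~\ref{lem:kan}(i) applies.

Conversely, let $(\tau_h\colon M\to\Phi X)$ be a cone indexed by the maps $h\colon A\to TX$ with $X\in\cS$. By hypothesis there is a unique $t\colon M\to\Phi A$ such that $\Phi(Jf)t=\tau_{Jf}$ for all $f\colon A\to X$ with $X\in\cS$. As a Kleisli morphism, $h$ factors as $e_X\circ Jh$, where $e_X\colon JTX\to JX$ is the counit. Since $TX\in\cS$,
\[
\Phi(h)t=\Phi(e_X)\Phi(Jh)t=\Phi(e_X)\tau_{Jh}=\tau_h.\qedhere
\]
\end{proof}

\section{Exact presentations from commutativity}\label{sec:main}

We first give criteria that hold in any monoidal category, with no completeness assumption. We then verify them for measurable and compact Hausdorff spaces.

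\subsection{Necessary and sufficient conditions}

Fix a monoidal monad $\bT$ on $\cC$. Call a small full subcategory $\cS\subseteq\cC$ \emph{closed} if it contains $I$ and is closed under $\otimes$ and $T$. Every set of objects lies in a closed subcategory. If $\cS$ is closed, then $\cS_\bT$ is a monoidal subcategory of $\cC_\bT$, the functor $K_\cS$ is lax monoidal via $(\chi,\eta_I)$, and $\varepsilon_X=\mu_X$ is a monoidal transformation $TK_\cS\to K_\cS$.

\begin{theorem}\label{thm:criterion}
For closed $\cS$, the functor $K_\cS$ is an exactly pointwise presentation of $\bT$ iff $T(-\otimes-\otimes-)$ is determined on $\cS$. Consequently, the following are equivalent:
\begin{enumerate}
\item $\bT$ has an exactly pointwise presentation;
\item $\bT$ has a presentation that is exactly pointwise in degree $3$;
\item $T(-\otimes-\otimes-)$ is cosmall.
\end{enumerate}
If $\cC$ is braided, the same statements hold with $T(-\otimes-)$ and degree $2$.
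\end{theorem}

\begin{proof}
For $n\geq1$, let $T_n\colon\cC^n\to\cC$ be $T$ applied to the $n$-fold tensor product. Let $\Phi_n\colon(\cC_\bT)^n\to\cC$ be $G_\bT$ applied to the $n$-fold Kleisli tensor product, so that $\Phi_nJ^n=T_n$.

For $K_\cS$ we have $\ev_h=\mu\,Th=G_\bT h$, and the legs of~\eqref{eq:cone} are $\Phi_n(h_1,\dots,h_n)$. These cones are therefore limits iff $\Phi_n$ is determined on $\cS_\bT$. By Lemma~\ref{lem:kleisli}, applied to the product monad on $\cC^n$, this holds iff $T_n$ is determined on $\cS$. For $n=1$ the condition says that $K_\cS$ is a presentation; the unit and multiplication are the codensity ones because they satisfy~\eqref{eq:ev}. In degree $0$ the cone is $\mu_I\,T\eta_I=1$, which is always a limit.

Now suppose that $T_3$ is determined on $\cS$. By Lemma~\ref{lem:kan}(ii), so is $T(P\otimes-\otimes Q)$ for all $P,Q$. Fixing all but one variable of any $T_n$ gives a functor isomorphic to one of these. Hence every $T_n$ is determined on $\cS$. In the braided case $T(P\otimes-\otimes Q)\cong T(-\otimes(P\otimes Q))$, so $T_2$ suffices. This proves the first assertion.

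The implication $(1)\Rightarrow(2)$ is immediate. Condition (2) makes $T_3$ a pointwise right Kan extension along $K^3$, so (3) follows from Lemma~\ref{lem:kan}(i). Under (3), the same lemma shows that $T_3$ is determined on a closed $\cS$, which gives (1). The braided case is identical.
\end{proof}

Thus the existence of an exactly pointwise presentation depends only on the functors $T$ and $\otimes$, and not on the choice of $\chi$.

\begin{theorem}\label{thm:exact}
For closed $\cS$, the functor $K_\cS$ is an exact presentation of $\bT$ iff $T$ and the presheaves $\cC(-\otimes-,TZ)$ with $Z\in\cS$ are all determined on $\cS$. Consequently, the following are equivalent:
\begin{enumerate}
\item every set of objects lies in a closed $\cS$ for which $K_\cS$ is an exact presentation;
\item $T$ is cosmall, and $\cC(-\otimes-,TZ)$ is small for every $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
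We have just seen that $K_\cS$ is a presentation iff $T$ is determined on $\cS$. The map $\xi^0$ is the identity of $\cS_\bT(I,-)$. The component of $\xi^2$ at $Z\in\cS$ is the composition map
\[
\int^{X,Y\in\cS_\bT}\cC_\bT(A,X)\times\cC_\bT(B,Y)\times\cC_\bT(X\otimes Y,Z)\longrightarrow\cC_\bT(A\otimes B,Z).
\]
It is bijective for all $A,B$ iff the presheaf $\cC_\bT(-\otimes-,Z)$ is determined on $\cS_\bT$. By Lemma~\ref{lem:kleisli} with $\cM=\Set^\op$, this holds iff $\cC(-\otimes-,TZ)$ is determined on $\cS$. This proves the first assertion and $(1)\Rightarrow(2)$.

Assume (2). Choose a closed $\cS_0$ that contains the given objects and on which $T$ is determined. Given $\cS_j$, choose a closed $\cS_{j+1}\supseteq\cS_j$ on which $\cC(-\otimes-,TZ)$ is determined for every $Z\in\cS_j$. This is possible by Lemma~\ref{lem:kan}(i), since $\cS_j$ is small. The union of the $\cS_j$ is closed, and it has the required properties by the same lemma.
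\end{proof}

\subsection{Measurable and compact Hausdorff spaces}

Let $\nu$ be an infinite cardinal. In $\Meas$, let $\cS(\nu)$ consist of the spaces isomorphic to a subspace of $2^\nu$. These are the separated spaces whose $\sigma$-algebra has at most $\nu$ generators. In $\KHaus$, let $\cS(\nu)$ consist of the spaces isomorphic to a closed subspace of $[0,1]^\nu$.

\begin{lemma}\label{lem:factor}
In either category, if $Z\in\cS(\nu)$ then $\cC(-\times-,Z)$ is determined on $\cS(\nu)$.
\end{lemma}

\begin{proof}
We must show that every $g\colon A\times B\to Z$ has the form $m(h\times k)$, with $h\colon A\to X$, $k\colon B\to Y$ and $X,Y\in\cS(\nu)$. We must also show that the class of $(h,k,m)$ in the colimit is unique.

In $\Meas$, each of the $\nu$ coordinates of $g$ is measurable for the $\sigma$-algebra generated by countably many rectangles. The indicators of the sides of all these rectangles define maps $A\to2^\nu$ and $B\to2^\nu$. Let $h$ and $k$ be the corestrictions to their images $X$ and $Y$. Each coordinate of $g$ factors measurably through $h\times k$. The resulting map $m\colon X\times Y\to2^\nu$ lands in $Z$, because $h\times k$ is surjective.

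In $\KHaus$, the Stone--Weierstrass theorem writes each coordinate of $g$ as the uniform limit of a sequence of finite sums of functions $u(a)v(b)$. After rescaling, the functions $u$ and $v$ that occur define maps into $[0,1]^\nu$. Again let $h$ and $k$ be the corestrictions to their images. Then $g$ is constant on the fibres of the quotient map $h\times k$, so it factors continuously.

Finally, let $(h,k,m)$ and $(h',k',m')$ both represent $g$. The images $X''$ of $(h,h')$ and $Y''$ of $(k,k')$ lie in $\cS(\nu)$. Via the projections, both triples are equivalent to triples whose first two entries are the surjections $A\to X''$ and $B\to Y''$. Their third entries then agree by surjectivity.
\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ be any functor from a small category to $\cC$, and let $\bT$ be its codensity monad. Suppose that one of the following holds:
\begin{enumerate}[label=(\roman*)]
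\item $\cC=\Meas$ and every $KX$ is separated;
\item $\cC=\KHaus$;
\item $\cC$ is monoidal, $\cC^\op$ is locally presentable, and the tensor product of $\cC^\op$ is accessible.
\end{enumerate}
Then every monoidal monad structure on $\bT$ has an exact presentation $K_\cS$, where $\cS$ can be chosen to contain any given set of objects. In particular, the following are equivalent:
\begin{enumerate}
\item $\bT$ admits the structure of a monoidal monad;
\item $\bT$ is the exactly pointwise monoidal codensity monad of a lax monoidal functor with small domain;
\item $\bT$ admits a monoidal structure and a presentation $K'\colon\cD'\to\cC$ for which $A\mapsto\cC(A,K'-)$ is a fully faithful strong monoidal functor $\cC_\bT\to[\cD',\Set]^\op$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case $\cC$ is complete, so the codensity monad exists and is pointwise. Hence $T$ is cosmall by Lemma~\ref{lem:kan}(i). By Theorem~\ref{thm:exact}, it remains to show that each $\cC(-\otimes-,TZ)$ is small.

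In case (i), $TZ$ is a subspace of a product of separated spaces, so it lies in some $\cS(\nu)$. In case (ii), every object lies in some $\cS(\nu)$. Lemma~\ref{lem:factor} covers both cases. In case (iii), the presheaf is a composite of accessible functors $\cC^\op\times\cC^\op\to\cC^\op\to\Set$. An accessible set-valued functor on a locally presentable category is small~\cite[Section 2]{daylack}.

Proposition~\ref{prop:day} now gives $(1)\Rightarrow(2)$ and $(1)\Rightarrow(3)$. The implication $(2)\Rightarrow(1)$ is~\cite[Theorem 5.2]{shirazi}, and $(3)\Rightarrow(1)$ is immediate.
\end{proof}

\begin{example}\label{ex:giry}\textbf{Giry monad on $\Meas$.}
Take $\cS=\cS(\aleph_0)$. Since $2^{\aleph_0}$ and $\bR$ are Borel isomorphic, its objects are the subsets of $\bR$, up to isomorphism. If $X\in\cS$, then $\cG X$ is separated, and its $\sigma$-algebra is generated by evaluation at the members of a countable generating algebra of $X$. So $\cS$ is closed.

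By~\cite{vanbelle}, $\cG$ is the pointwise codensity monad of the functor $X\mapsto\cG X$ on countable sets. It is therefore determined on $\cS$. Lemma~\ref{lem:factor} and Theorem~\ref{thm:exact} show that $K_\cS$ is exact, which is~\eqref{eq:stoch}. Thus the Giry monad is exactly pointwise monoidal on all of $\Meas$ for this presentation, and $\Stoch$ is monoidally equivalent to a full monoidal subcategory of $[\cS_\cG,\Set]^\op$.
\end{example}

\begin{example}\textbf{Radon monad on $\KHaus$.}
Here $\cS(\aleph_0)$ consists of the compact metrisable spaces, and it is closed for the Radon monad. That monad is the pointwise codensity monad of a diagram of finite-dimensional simplices~\cite{vanbelle}. The same argument gives an exact presentation over compact metrisable spaces and continuous kernels.

The presentation over finite sets is exactly pointwise~\cite[Example 5.15]{shirazi}, but it is not exact. For $Z=2$, the image of $\xi^2$ contains only finite sums of functions $u(a)v(b)$. It therefore misses $e^{-ab}$ on $[0,1]^2$.
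\end{example}

\section{Presentations of the Giry monad}\label{sec:giry}

We now show that Example~\ref{ex:giry} is optimal in two senses. The argument refines the diagonal bimeasure of~\cite{karni}, recalled in~\cite[Example 5.12]{shirazi}.

\subsection{A lower bound}

\begin{lemma}\label{lem:detect}
Suppose that $\cG(-\times-)$ is determined on $\cS\subseteq\Meas$, and that $2\in\cS$. Let $A\subseteq\bR$, and let $m$ be a Borel probability measure on $\bR$. Then there are $X\in\cS$, a measurable $f\colon X\to\bR$, a Borel map $u\colon\bR\to\bR$ and a Borel set $C$ with $m(C)>0$, such that
\[
A\cap C=u^{-1}(f(X))\cap C.
\]
If $\cS\subseteq\cS(\aleph_0)$, then $f$ can be taken to be an embedding.
\end{lemma}

\begin{proof}
Let $B=\bR\setminus A$. If $A$ or $B$ contains a Borel set $C$ of positive measure, take $X=2$, the inclusion $f$, and a suitable constant $u$. Otherwise, the formula
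\[
\gamma(E\cap A,F\cap B)=m(E\cap F)\qquad(E,F\text{ Borel})
\]
is well defined. For measurable $h\colon A\to X$ and $k\colon B\to Y$ with $X,Y\in\cS$, define $\gamma_{h,k}(E\times F)=\gamma(h^{-1}E,k^{-1}F)$ on the semiring of measurable rectangles of $X\times Y$.

Suppose that every $\gamma_{h,k}$ is countably additive. Each then extends uniquely to a probability measure, and uniqueness makes these measures a compatible family. By hypothesis the family comes from some $p\in\cG(A\times B)$. Taking $X=Y=2$ shows that $p$ agrees with $\gamma$ on rectangles. The image of $p$ in $\bR^2$ is therefore the image of $m$ under the diagonal map. This is impossible, since $A\times B$ misses the diagonal.

So there are $h,k$ and a disjoint decomposition $E_0\times F_0=\bigsqcup_{n\geq1}E_n\times F_n$ on which $\gamma_{h,k}$ is not additive. Choose a measurable $f\colon X\to\bR$ and Borel sets $E_n'$ with $E_n=f^{-1}E_n'$. We can take $f=(\one_{E_n})_n$, with values in the Cantor set, or any embedding if one exists. Choose $g\colon Y\to\bR$ and $F_n'$ in the same way.

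A measurable real function on a subspace of $\bR$ extends to a Borel function, so let $u$ and $v$ extend $fh$ and $gk$. Put
\[
w_n(t)=\one_{E_n'}(u(t))\,\one_{F_n'}(v(t)),\qquad C=\Big\{t:w_0(t)\neq\sum_{n\geq1}w_n(t)\Big\}.
\]
Since $\gamma_{h,k}(E_n\times F_n)=\int w_n\dd m$, we have $m(C)>0$. By the decomposition, no $t\in C$ has both $u(t)\in f(X)$ and $v(t)\in g(Y)$. If $t\in C\cap B$, then $v(t)\in g(Y)$, so $u(t)\notin f(X)$. If $t\in A$, then $u(t)\in f(X)$. This is the required equality.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $K$ be any presentation of the Giry monad on $\Meas$ that is exactly pointwise in degree $2$. Then the measurable functions $KX\to\bR$ have $2^\fc$ distinct ranges altogether. If every $KX$ is countably generated, then at least $2^\fc$ of these spaces are pairwise non-isomorphic. In particular, they cannot all be standard Borel.
\end{theorem}

\begin{proof}
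By Lemma~\ref{lem:kan}(i), $\cG(-\times-)$ is determined on the full subcategory $\cS$ consisting of $2$ and the spaces $KX$. Suppose that there are fewer than $2^\fc$ ranges. There are only $\fc$ Borel maps, so the family $\mathcal V$ of all sets $u^{-1}(f(X))$ as in Lemma~\ref{lem:detect} has size less than $2^\fc$.

Let $m$ be Lebesgue measure on $[0,1]$. There are $\fc$ Borel sets $C$ with $m(C)>0$, and each has size $\fc$. By a recursion of length $\fc$, choose pairwise disjoint subsets $P_C\subseteq C$ of size $\fc$. For each $C$, choose $A_C\subseteq P_C$ different from $V\cap P_C$ for every $V\in\mathcal V$. The set $A=\bigcup_CA_C$ satisfies $A\cap P_C=A_C$. Hence $A\cap C\neq V\cap C$ for all $C$ and $V$, contradicting Lemma~\ref{lem:detect}.

For the remaining statements, a countably generated space carries at most $\fc$ measurable real functions, and there are only countably many standard Borel spaces up to isomorphism.
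\end{proof}

The presentation in Example~\ref{ex:giry} has countably generated values and attains this bound.

\subsection{Presentations over sets of reals}

Call $\cS\subseteq\cS(\aleph_0)$ \emph{admissible} if it is closed for $\cG$, contains $\bR$, and is stable under isomorphisms and measurable subspaces. An admissible $\cS$ is closed under finite limits, since equalisers of real-valued measurable maps are measurable. It is also closed under Borel preimages. Indeed, if $X\subseteq\bR$ lies in $\cS$, then $u^{-1}(X)$ is isomorphic to the measurable subspace $\{(t,x):u(t)=x\}$ of $\bR\times X$.

\begin{theorem}\label{thm:classify}
Let $\cS$ be admissible.
\begin{enumerate}
\item $K_\cS$ is an exactly pointwise presentation of $\cG$ iff, for every $A\subseteq\bR$ and every Borel probability measure $m$ on $\bR$, there is a Borel set $C$ with $m(C)>0$ and $A\cap C\in\cS$.
\item $K_\cS$ is an exact presentation of $\cG$ iff $\cS$ contains every subset of $\bR$.
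\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem~\ref{thm:criterion}, $K_\cS$ is exactly pointwise iff $\cG(-\times-)$ is determined on $\cS$. The condition is then necessary by Lemma~\ref{lem:detect} and closure under Borel preimages.

For sufficiency, recall that $\cG(-\times-)$ is determined on $\cS(\aleph_0)$. As pointwise Kan extensions compose, it is enough to show that
\[
c\colon\cG(A\times B)\to\lim_{(A\downarrow\cS)\times(B\downarrow\cS)}\cG(X\times Y)
\]
is invertible for $A,B\subseteq\bR$. Evaluations at rectangles factor measurably through $c$, because $2\in\cS$. They separate the points of $\cG(A\times B)$ and generate its $\sigma$-algebra, so $c$ is an embedding.

To see that $c$ is surjective, take a compatible family $(p_{h,k})$. Let $\pi=p_{i,j}$, where $i$ and $j$ are the inclusions of $A$ and $B$ in $\bR$. We claim that every Borel set $W\subseteq\bR^2$ disjoint from $A\times B$ is $\pi$-null.

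There are countably many Borel sets $C$ with $A\cap C\in\cS$ whose union has full measure for the first marginal of $\pi$. To find them, take a countable union of maximal measure. If its complement had positive measure, the hypothesis applied to the conditional measure on that complement would contradict maximality. Similarly, the second marginal is carried by countably many Borel sets $D$ with $B\cap D\in\cS$. We may thus assume that $W\subseteq C\times D$ for one such pair.

The set $X=A\cup(\bR\setminus C)$ lies in $\cS$. It is Borel if $A\cap C$ is empty. Otherwise it is the preimage of $A\cap C$ under a map that fixes $C$ pointwise and sends its complement to a point of $A\cap C$. Likewise $Y=B\cup(\bR\setminus D)$ lies in $\cS$. By compatibility, $\pi$ is the image of a measure on $X\times Y$. This set misses $W$, which proves the claim.

It follows that $p(W\cap(A\times B))=\pi(W)$, for $W$ Borel, defines a probability measure on $A\times B$. Given $h,k$ and measurable sets $E,F$ in their codomains, choose Borel sets $E',F'$ with $\one_Eh=\one_{E'}i$ and $\one_Fk=\one_{F'}j$. Compatibility gives
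\[
p_{h,k}(E\times F)=\pi(E'\times F')=p(h^{-1}E\times k^{-1}F).
\]
Hence $c(p)$ is the given family.

(2) Sufficiency is Example~\ref{ex:giry}. Conversely, if $K_\cS$ is exact, then $\Meas(-\times-,[0,1])$ is determined on $\cS$, by Theorem~\ref{thm:exact} with $Z=2$. Let $A\subseteq\bR$ and $B=\bR\setminus A$, with inclusions $i,j$, and let $\Delta\subseteq\bR^2$ be the diagonal. The triples $(i,j,\one_\Delta)$ and $(i,j,0)$ both represent the zero function on $A\times B$, so they are equal in the colimit.

This colimit is filtered, because $\cS$ is closed under finite limits. Hence $i$ and $j$ factor through maps $f\colon X\to\bR$ and $g\colon Y\to\bR$ in $\cS$ with $\one_\Delta(f\times g)=0$. Then $f(X)\supseteq A$ and $g(Y)\supseteq B$ are disjoint, so $f(X)=A$. Thus $A$ is a retract of $X$. It is therefore an equaliser of two endomorphisms of $X$, and lies in $\cS$.
\end{proof}

\section{Obstructions to exactly pointwise presentations}\label{sec:counter}

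Theorem~\ref{thm:criterion} reduces infinitely many degrees to one, after a change of presentation. For a fixed presentation, no finite number of degrees suffices.

\begin{example}\textbf{The degrees form a strict hierarchy.}
Fix $n\geq1$. Let $\cC$ be the complete lattice $\mathbb N\cup\{\infty\}$ with tensor product $+$. Let $\cD$ be the discrete monoidal category given by the additive monoid $\{(0,0)\}\cup\{(a,l)\in\mathbb N^2:a,l\geq1\}$. Define $K(a,l)=a$ if $l\leq n$, and $K(a,l)=\infty$ otherwise.

This functor is symmetric lax monoidal, and its codensity monad is the identity. The limit in degree $d$ is
\[
\inf\{K(x_1+\dots+x_d):a_i\leq Kx_i\text{ for all }i\}.
\]
It equals $a_1+\dots+a_d$ when $d\leq n$. It is $\infty$ when $d>n$ and every $a_i=1$. So $K$ is exactly pointwise in precisely the degrees $d\leq n$.
\end{example}

Next we show that some hypothesis on the base category is needed in Theorem~\ref{thm:main}.

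\begin{example}\textbf{A counterexample in ZFC.}
On $\Set\times\Set$, put
\[
(A,A')\otimes(B,B')=(A+B,\;A'+B'+\beta A\times\beta B).
\]
Since $\beta$ preserves finite coproducts, every bracketing of an iterated product is canonically
\[
\Big(\sum_iA_i,\ \sum_iA_i'+\sum_{i<j}\beta A_i\times\beta A_j\Big).
\]
This defines a symmetric monoidal structure with unit $(\emptyset,\emptyset)$.

The category $\cC=(\Set\times\Set)^\op$ is complete and has a small codense subcategory. Its identity monad is thus a commutative codensity monad of a functor with small domain. Now $(A,\emptyset)\otimes(1,\emptyset)=(A+1,\beta A)$. If $-\otimes(1,\emptyset)$ were cosmall on $\cC$, there would be a cardinal $\nu$ such that every ultrafilter is the image of one on a set of size at most $\nu$. A uniform ultrafilter on $\nu^+$ is not such an image. By Lemma~\ref{lem:kan}(ii) and Theorem~\ref{thm:criterion}, the identity monad has no exactly pointwise presentation.
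\end{example}

On $\Set$ itself the answer depends on large cardinals. We use the description of limits by ultrafilters that goes back to Isbell~\cite{isbell} and Kennison and Gildenhuys~\cite{kennison}. A compatible choice of a point of $X$ for each map $A\to X$ is an ultrafilter on $A$ when $X$ ranges over finite sets. It is a $\nu^+$-complete ultrafilter when $X$ ranges over sets of size at most an infinite cardinal $\nu$.

\begin{theorem}\label{thm:set}
The following are equivalent:
\begin{enumerate}
\item every commutative monad on $\Set$ that is the codensity monad of a functor with small domain has an exactly pointwise presentation;
\item there is a proper class of measurable cardinals.
\end{enumerate}
When they hold, every such monad has $|TA|\leq1$ for all $A$.
\end{theorem}

\begin{proof}
Assume (2). We adapt the argument for the expectation monad in~\cite[Section 2]{shirazi}. Let $\bT$ be as in (1), with $T$ determined on the sets of size at most an infinite $\nu$. Take a measurable $\theta>\nu$ and a non-principal $\theta$-complete ultrafilter $\mathcal U$ on $\theta$. Each $f\colon\theta\to X$ with $|X|\leq\nu$ is $\mathcal U$-almost everywhere equal to a constant $f(\mathcal U)$. So there is $t\in T\theta$ with $Tf(t)=\eta(f(\mathcal U))$ for all such $f$.

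Let $g\colon\theta\times\theta\to2$ be the indicator of $a<b$. Then $T(g(a,-))t=\eta(1)$ for every $a$, and $T(g(-,b))t=\eta(0)$ for every $b$. Also, the Kleisli extension of a constant map sends $t$ to its constant value, since the map factors through $1$. Commutativity now gives $\eta(1)=\eta(0)$ in $T2$. Applying the Kleisli extension of an arbitrary map $2\to TA$ shows that $|TA|\leq1$. Then $T(-\times-)$ is determined on $\{\emptyset,1\}$, and Theorem~\ref{thm:criterion} gives (1).

Now suppose that no measurable cardinal exceeds the infinite cardinal $\nu$. Define
\[
TA=A+\beta A+\{0\},
\]
with the first inclusion as unit. For $f\colon A\to TB$, define $f^\dagger\colon TA\to TB$ by $f^\dagger(a)=f(a)$, $f^\dagger(0)=0$, and
\[
f^\dagger(\mathcal U)=
\begin{cases}
f_*\mathcal U\in\beta B&\text{if }f^{-1}(B)\in\mathcal U,\\
0&\text{otherwise.}
\end{cases}
\]
The unit laws are immediate, and associativity needs checking only on $\beta A$. For $g\colon B\to TC$, both $g^\dagger f^\dagger(\mathcal U)$ and $(g^\dagger f)^\dagger(\mathcal U)$ equal $(gf)_*\mathcal U$ if $f(a)\in B$ and $g(f(a))\in C$ for $\mathcal U$-almost all $a$. Otherwise both are $0$.

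The monad is commutative. The two double strengths $TA\times TB\to T(A\times B)$ agree when either argument is in the image of $\eta$, and both give $0$ in all other cases.

Every $\nu^+$-complete ultrafilter is principal, so the identity functor is determined on the category $\cS$ of sets of size at most $\nu$. So is $\beta$, by Lemma~\ref{lem:kan}(i). The categories $(A\downarrow\cS)$ are connected, and connected limits commute with coproducts in $\Set$. Hence $T$ is cosmall. By the case $n=1$ of the proof of Theorem~\ref{thm:criterion}, $\bT$ is the codensity monad of a functor with small domain.

However, $T(-\times-)$ is not cosmall. Let $\nu'$ be any infinite cardinal, and let $|A|>\nu'$. For $k\colon A\to Y$ with $|Y|\leq\nu'$, put
\[
R_k=\{(a,b):a\neq b,\ k(a)=k(b)\}.
\]
These sets are non-empty and closed under finite intersections, so some ultrafilter $\mathcal W$ on $A\times A$ contains them all. Let $\mathcal W'$ be its image under $d(a,b)=(a,a)$. Then $\mathcal W\neq\mathcal W'$, since only $\mathcal W'$ contains the diagonal. But $h\times k$ and $(h\times k)d$ agree on $R_k$, for every $h$. So no map $T(h\times k)$ with $h,k$ valued in sets of size at most $\nu'$ distinguishes $\mathcal W$ from $\mathcal W'$. By Theorem~\ref{thm:criterion}, (1) fails.
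\end{proof}

\begin{remark}
If the measurable cardinals are bounded, this example also shows that separation is needed in Theorem~\ref{thm:main}(i). Let $U\colon\Meas\to\Set$ be the forgetful functor, and let $R$ be its right adjoint, which assigns the indiscrete $\sigma$-algebra. If the monad $T$ just constructed is the codensity monad of $K$, then $RTU$ is commutative and is the codensity monad of $RK$. The same two ultrafilters show that $RTU(-\times-)$ is not cosmall.
\end{remark}

\section{Pointwise Kan extensions and product measures}\label{sec:street}

We now fix a lax monoidal functor $(K,\kappa,\iota)\colon\cD\to\cC$ with pointwise codensity monad $(\bT,\varepsilon)$. We do not assume that $\bT$ is monoidal.

Let $(H,\varphi,\varphi_0)\colon\cE\to\cC$ be strong monoidal. The comma category $(H\downarrow K)$ is monoidal, with
\[
(E,X,h)\otimes(E',Y,k)=(E\otimes E',\,X\otimes Y,\,\kappa(h\otimes k)\varphi^{-1})
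\]
and unit $(I,I,\iota\varphi_0^{-1})$. Its projections $U$ to $\cE$ and $V$ to $\cD$ are strict monoidal. The following version of Street's condition~\cite{street} is the one considered at the end of~\cite[Section 5]{shirazi}.

\begin{definition}[Street pointwise]
The codensity monad is \emph{Street pointwise} if $T$ has a lax monoidal structure such that $(T,\varepsilon)=\Ran_KK$ in $\MonCat$, and $(TH,\ev)=\Ran_U(KV)$ in $\MonCat$ for every strong monoidal $H$.
\end{definition}

\subsection{Products of points}

As in~\cite[Section 5.1]{shirazi}, we take $\cC$ to be a \emph{concrete pointed} monoidal category. This means that $I$ is terminal, $\cC(I,-)$ is faithful, and the points of $A\otimes B$ are canonically the pairs $(a,b)$ of points of $A$ and $B$. We write $p\in TA$ for a point, and $\int h\dd p$ for $\ev_h(p)$. These integrals determine $p$.

\begin{definition}[Product]
A \emph{product} of $p\in TA$ and $q\in TB$ is a point $r\in T(A\otimes B)$ such that, for all $h\colon A\to KX$ and $k\colon B\to KY$,
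\[
\int\kappa(h(a),k(b))\dd r(a,b)=\kappa\Big(\int h\dd p,\int k\dd q\Big).
\]
\end{definition}

The next lemma is a form of Moggi's observation on strengths in well-pointed categories~\cite{moggi}; compare~\cite[Lemma 5.6]{shirazi}.

\begin{lemma}\label{lem:fubini}
Let $\chi\colon TA\otimes TB\to T(A\otimes B)$ be natural, have $\eta_I$ as a two-sided unit, and satisfy $\chi(\mu\otimes\mu)=\mu\,T\chi\,\chi$. Write $p\cdot q=\chi(p,q)$. Then for every $g\colon A\otimes B\to KZ$,
\[
\int g\dd(p\cdot q)=\iint g(a,b)\dd p(a)\dd q(b)=\iint g(a,b)\dd q(b)\dd p(a),
\]
and the inner integrals are morphisms of $\cC$. In particular, $\chi$ is associative.
\end{lemma}

\begin{proof}
Naturality and the unit laws give $p\cdot\eta(b)=T(-,b)p$ and $\eta(a)\cdot q=T(a,-)q$. So the first inner integral is the morphism $b\mapsto\ev_g(p\cdot\eta(b))$. Moreover,
\[
p\cdot q=\mu(\eta p)\cdot\mu(T\eta\,q)=\mu\,T\chi\,(\eta p\cdot T\eta\,q)=\mu\,T\big(b\mapsto p\cdot\eta(b)\big)\,q.
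\]
Applying $\ev_g$ and~\eqref{eq:ev} gives the first equality. The second is proved symmetrically. Integration against either bracketing of $p\cdot q\cdot r$ therefore gives the same triple integral.
\end{proof}

\subsection{The characterisation}

\begin{theorem}\label{thm:street}
Let $\cC$ be concrete pointed. The pointwise codensity monad of $K$ is Street pointwise iff, for all $A,B$, every pair $p\in TA$, $q\in TB$ has a unique product, and taking products is a morphism $TA\otimes TB\to T(A\otimes B)$.
\end{theorem}

\begin{proof}
Suppose first that products are unique and are given by morphisms $\chi$. By~\eqref{eq:ev} and the definition of a product:
\begin{itemize}
\item $T(f\otimes g)(p\cdot q)$ is a product of $Tf(p)$ and $Tg(q)$;
\item $\eta(a,b)$ is a product of $\eta(a)$ and $\eta(b)$;
\item $\mu\,T\chi(P\cdot Q)$ is a product of $\mu P$ and $\mu Q$, since
\[
\ev_{\kappa(h\otimes k)}\,\mu\,T\chi(P\cdot Q)=\ev_{\kappa(\ev_h\otimes\ev_k)}(P\cdot Q)=\kappa(\ev_h\mu P,\ev_k\mu Q).
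\]
\end{itemize}
By uniqueness, $\chi$ is natural and compatible with $\eta$ and $\mu$.

Let $\lambda,\rho$ be the unitors, and let $e\in TI$ satisfy $\ev_\iota e=\iota$. For $k\colon B\to KY$ we have $k\lambda=K\lambda\;\kappa(\iota\otimes k)$, and so
\[
\ev_k\,T\lambda(e\cdot q)=K\lambda\;\kappa(\iota,\ev_kq)=\ev_kq.
\]
Thus $e$ is a left unit for $\chi$, and similarly a right unit. This applies in particular to $\eta_I$. Computing $e\cdot\eta_I$ in two ways, with $\lambda_I=\rho_I$, shows that $\eta_I$ is the only such $e$. By Lemma~\ref{lem:fubini}, $\bT$ is a monoidal monad, and $\varepsilon$ is monoidal by~\eqref{eq:monoidal}.

Now let $H$ be strong monoidal and $S\colon\cE\to\cC$ lax monoidal. Since $T$ is pointwise, the formula $\delta_{(E,X,h)}=\ev_h\sigma_E$ is a bijection between natural transformations $\sigma\colon S\to TH$ and $\delta\colon SU\to KV$. Write $ss'$ and $s_0$ for the multiplication and unit of $S$ on points. Then $\delta$ is monoidal iff
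\begin{equation}\label{eq:delta}
\begin{gathered}
T\varphi^{-1}\sigma(ss')\text{ is a product of }\sigma(s)\text{ and }\sigma(s')\text{ for all }s,s',\\
\text{and}\quad\ev_\iota\,T\varphi_0^{-1}\sigma(s_0)=\iota.
\end{gathered}
\end{equation}
By the uniqueness of products and of $e$, this says exactly that $\sigma$ is monoidal. Hence $TH=\Ran_U(KV)$ in $\MonCat$.

A monoidal $\delta\colon SK\to K$ gives the monoidal transformation $(A,X,h)\mapsto\delta_X\,Sh$ on $(1_\cC\downarrow K)$. Its factorisation $S\to T$ is therefore monoidal, by the case $H=1_\cC$. So $T=\Ran_KK$ in $\MonCat$ as well.

Conversely, suppose that $\bT$ is Street pointwise. As a codensity monad in $\MonCat$, it is a monoidal monad. So Lemma~\ref{lem:fubini} applies, and $p\cdot q$ is a product by~\eqref{eq:monoidal}. Let $r$ be any product of $p\in TA$ and $q\in TB$. We must show that $r=p\cdot q$, and we suppress coherence isomorphisms.

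Let $\cE$ be the free monoid on letters $\mathsf a,\mathsf b$, viewed as a discrete monoidal category. Let $H$ send a word to the corresponding tensor product of copies of $A$ and $B$, and let $S$ be constant at $I$. The occurrences of $\mathsf{ab}$ in a word $w$ do not overlap. Replace each of them by $r$, each remaining $\mathsf a$ by $p$, and each remaining $\mathsf b$ by $q$. Multiplying in order with $\chi$ gives a point $\sigma_w\in THw$. The empty word gives $\eta_I$.

We claim that $\sigma_{vw}$ is always a product of $\sigma_v$ and $\sigma_w$. It equals $\sigma_v\cdot\sigma_w$ unless $v=v'\mathsf a$ and $w=\mathsf bw'$. In that case,
\[
\sigma_{vw}=\sigma_{v'}\cdot r\cdot\sigma_{w'},\qquad \sigma_v\cdot\sigma_w=\sigma_{v'}\cdot(p\cdot q)\cdot\sigma_{w'}.
\]
For $h\colon Hv\to KX$ and $k\colon Hw\to KY$, Lemma~\ref{lem:fubini} gives
\[
\int\kappa(h\otimes k)\dd\sigma_{vw}=\iint\Big(\int\kappa(h(x,a),k(b,y))\dd r(a,b)\Big)\dd\sigma_{v'}(x)\dd\sigma_{w'}(y).
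\]
For each $x,y$, the bracket is unchanged when $r$ is replaced by $p\cdot q$, since both are products of $p$ and $q$. So $\sigma_{vw}$ and $\sigma_v\cdot\sigma_w$ give $\kappa(h\otimes k)$ the same integral, proving the claim.

Thus $\sigma\colon S\to TH$ satisfies~\eqref{eq:delta}, and the associated $\delta$ is monoidal. By hypothesis, $\delta$ factors through a monoidal transformation $S\to TH$. This transformation must be $\sigma$, by the bijection above. Hence $r=\sigma_{\mathsf{ab}}=\sigma_{\mathsf a}\cdot\sigma_{\mathsf b}=p\cdot q$.
\end{proof}

Being exactly pointwise in degree $2$ requires every cone to factor uniquely through $T(A\otimes B)$. Theorem~\ref{thm:street} concerns only the cones that come from a pair of points.

\begin{example}\textbf{Giry monad over countable sets.}
Let $K_\cG$ be the presentation of $\cG$ over countable sets and stochastic maps used in~\cite{shirazi}. Taking $h$ and $k$ to be indicator kernels shows that a product $r$ of $p$ and $q$ satisfies $r(E\times F)=p(E)q(F)$. So $r$ is the product measure. Conversely, the product measure is a product by Fubini's theorem, and it depends measurably on $(p,q)$.

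By Theorem~\ref{thm:street}, $\cG=\Ran_{K_\cG}K_\cG$ in $\MonCat$, and this Kan extension is preserved by the comma square of every strong monoidal functor. It is not exactly pointwise, by~\cite[Example 5.16]{shirazi} or Theorem~\ref{thm:lower}. The two notions are therefore distinct.
\end{example}

\begin{thebibliography}{99}

\bibitem{avery} T. Avery. Codensity and the Giry monad. \emph{J. Pure Appl. Algebra} 220 (2016), 1229--1251.

\bibitem{bmw} C. Berger, P.-A. Melli\`es and M. Weber. Monads with arities and their associated theories. \emph{J. Pure Appl. Algebra} 216 (2012), 2029--2048.

\bibitem{day} B. Day. On closed categories of functors. In \emph{Reports of the Midwest Category Seminar IV}, Lecture Notes in Math. 137, Springer, 1970, 1--38.

\bibitem{daylack} B. Day and S. Lack. Limits of small functors. \emph{J. Pure Appl. Algebra} 210 (2007), 651--663.

\bibitem{fritz} T. Fritz. A synthetic approach to Markov kernels, conditional independence and theorems on sufficient statistics. \emph{Adv. Math.} 370 (2020), 107239.

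\bibitem{giry} M. Giry. A categorical approach to probability theory. In \emph{Categorical Aspects of Topology and Analysis}, Lecture Notes in Math. 915, Springer, 1982, 68--85.

\bibitem{isbell} J. R. Isbell. Adequate subcategories. \emph{Illinois J. Math.} 4 (1960), 541--552.

\bibitem{karni} S. Karni and E. Merzbach. On the extension of bimeasures. \emph{J. Analyse Math.} 55 (1990), 1--16.

\bibitem{kellydoc} G. M. Kelly. Doctrinal adjunction. In \emph{Category Seminar}, Lecture Notes in Math. 420, Springer, 1974, 257--280.

\bibitem{kellybook} G. M. Kelly. \emph{Basic Concepts of Enriched Category Theory}. Cambridge University Press, 1982.

\bibitem{kennison} J. F. Kennison and D. Gildenhuys. Equational completion, model induced triples and pro-objects. \emph{J. Pure Appl. Algebra} 1 (1971), 317--346.

\bibitem{kock} A. Kock. Strong functors and monoidal monads. \emph{Arch. Math.} 23 (1972), 113--120.

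\bibitem{koudenburg} S. R. Koudenburg. Algebraic Kan extensions in double categories. \emph{Theory Appl. Categ.} 30 (2015), 86--146.

\bibitem{leinster} T. Leinster. Codensity and the ultrafilter monad. \emph{Theory Appl. Categ.} 28 (2013), 332--370.

\bibitem{lenke} F. Lenke, N. Wittrock, S. Milius and H. Urbat. Codensity monads via density and duality. arXiv:2509.26197.

\bibitem{moggi} E. Moggi. Notions of computation and monads. \emph{Inform. and Comput.} 93 (1991), 55--92.

\bibitem{nickel} J. K. Nickel. Constructive generation of strict codensity presentations for monads. arXiv:2612.07798.

\bibitem{shirazi} Z. Shirazi. Commutativity and Kleisli laws for codensity monads of probability measures. arXiv:2405.12917.

\bibitem{street} R. Street. Fibrations and Yoneda's lemma in a 2-category. In \emph{Category Seminar}, Lecture Notes in Math. 420, Springer, 1974, 104--133.

\bibitem{vanbelle} R. Van Belle. Probability monads as codensity monads. \emph{Theory Appl. Categ.} 38 (2022), 811--842.

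\bibitem{weber} M. Weber. Algebraic Kan extensions along morphisms of internal algebra classifiers. \emph{Tbilisi Math. J.} 9 (2016), 65--142.

\end{thebibliography}
\end{document}
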